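# Openness of regular $q$-cut regimes by transporting the contour

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Bleher, Gharakhloo, McLaughlin and Tovbis proved that the complex polynomial potentials with a regular $q$-cut equilibrium measure form an open set. We give a short proof that uses no theory of trajectories of quadratic differentials. The flow of an explicit vector field carries the old contour to the new one and preserves the effective potential near the cuts. The proof also gives real-analyticity of the endpoints and continuity of the critical graph. It applies to every degree and every pair of admissible sectors.

## 1. Statement

Fix $k\ge2$. For $t\in\mathbb C^{k-1}$ put
$$V_t(z)=\frac{z^k}{k}+\sum_{j=1}^{k-1}\frac{t_jz^j}{j}.$$
Fix two different components $S^-,S^+$ of $\{\operatorname{Re}z^k>0\}$. A *contour* is a simple piecewise $C^1$ curve that comes from $\infty$ in a closed subsector of $S^-$ and goes to $\infty$ in a closed subsector of $S^+$. The case written out in [1] is $k=2p$, with the sectors around the real axis.

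Let $R$ be a monic polynomial of degree $2q\ge2$ with distinct zeros $e_1,\dots,e_{2q}$, and let
$$\Sigma=\{(z,w)\in\mathbb C^2:w^2=R(z)\}.$$
For every polynomial $A$, the differential $A\,dz/\sqrt R$ is holomorphic on $\Sigma$. If all its periods are imaginary, then $\operatorname{Re}\int_{e_1}A\,dz/\sqrt R$ is a single-valued harmonic function on $\Sigma$. This function changes sign when the sheets are exchanged, because its differential does and $e_1$ is fixed. So it vanishes at every $e_j$, and its zero set may be viewed as a subset of $\mathbb C$.

**Definition.** The *regular $q$-cut regime* $\mathcal O_q$ is the set of $t$ for which there are a contour $\Gamma$, distinct points $e_1,\dots,e_{2q}$ in this order on $\Gamma$, and a polynomial $h$ satisfying (a)–(c) below. Here
$$R=\prod_j(z-e_j),\qquad y=h\sqrt R,\qquad J=\bigcup_{j\text{ odd}}\Gamma[e_j,e_{j+1}].$$
The $q$ arcs of $J$ are the *cuts*. On $\mathbb C\setminus J$ we use the *first sheet*, on which $\sqrt R\sim z^q$.

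- **(a)** $y=V_t'(z)-2/z+O(z^{-2})$ as $z\to\infty$. In particular, $h$ is monic of degree $k-1-q$.
- **(b)** All periods of $y\,dz$ on $\Sigma$ are imaginary.
- **(c)** The polynomial $h$ has no zero on $J$, and the *effective potential* $u=\operatorname{Re}\int_{e_1}y\,dz$ satisfies $u=0$ on $J$ and $u>0$ on $\Gamma\setminus J$.

This is Definition 4 of [1], with $a_j=e_{2j-1}$, $b_j=e_{2j}$ and $u=-\operatorname{Re}\eta_q$. Condition (a) expresses the moment conditions, (b) the cut and gap conditions (see Step 1), and (c) items (1)–(5). The uniqueness of the connecting arcs in item (1) is automatic: by the maximum principle on $\Sigma$, the set $\{u=0\}$ contains no Jordan curve. The *critical graph* of [1] is this set $\{u=0\}$.

**Theorem.** *The set $\mathcal O_q$ is open. More precisely, let $t^*\in\mathcal O_q$, with data $\Gamma,J,e_j^*,h^*,R^*,u^*$. The following hold for $t$ near $t^*$.*

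1. *Exactly one pair $(h_t,R_t)$ near $(h^*,R^*)$ satisfies* (a) *and* (b)*. Its coefficients, and the zeros $e_j(t)$ of $R_t$, are real-analytic in $t$.*
2. *There is a diffeomorphism $\Phi_t$ of $\mathbb C$, equal to the identity outside a fixed disc, with $\sup|\Phi_t-\mathrm{id}|=O(|t-t^*|)$ and $\Phi_t(e_j^*)=e_j(t)$. With the cuts placed on $\Phi_t(J)$, it satisfies*
$$u_t\circ\Phi_t=u^*\quad\text{on a fixed neighbourhood of }J.$$
3. *The contour $\Phi_t(\Gamma)$ and the pair $(h_t,R_t)$ satisfy* (c)*.*
4. *The set $\{u_t=0\}\cup\{\infty\}$ depends continuously on $t$ in the Hausdorff metric of the sphere.*

This contains Theorems 1, 2 and 3 of [1]. The zeros of $h^*$ may be multiple, and they may lie on the critical graph away from $J$. If they are simple, they remain so by part 1.

## 2. Earlier proofs, and what is new

For real potentials on the real line, openness is due to Kuijlaars and McLaughlin [6]. In the complex case the contour is also unknown, and there are two tasks.

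*Solving* (a) *and* (b). Bertola [2, Lemma 4.1] did this by the implicit function theorem, when $h^2R$ has at most double zeros. In [1] it is done by differentiating $4q$ endpoint equations and carrying out a Stokes-theorem computation over the cuts and gaps.

*Showing that* (c) *persists.* Uniform convergence is not enough here. One needs arcs of $\{u_t=0\}$ joining the correct endpoints, and the strict inequality degenerates at those endpoints. In [1], failures of (c) are excluded through the global structure of the critical graph. That argument uses Teichmüller's lemma, a count of trajectories at infinity, and a separate case for zeros of $h$ on the graph.

Another proof of openness is due to Bertola and Tovbis [3, Lemma 4.2]. As explained in [1], it rests on a determinantal formula for $\eta_q$ and on arguments developed for the semiclassical nonlinear Schrödinger equation (see [11, 12]).

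**What is new** is the treatment of the second task. We solve one real linear equation for a velocity field and let the contour flow. This replaces the analysis of level curves, and it gives the stronger conclusion in part 2. The new cuts are disjoint arcs, and the new contour is simple and admissible, because $\Phi_t$ is a diffeomorphism. The critical graph away from $J$ plays no role in the proof of openness.

Constructing an isotopy from a vector field is a standard device of differential topology, familiar from Ehresmann's theorem and Moser's method [9]. I am not aware of an earlier use of it for this problem. Step 1 below is not new in substance. It is the argument of [2] and [1], shortened by taking the coefficients of $h$ and $R$ as the unknowns.

Apart from elementary complex analysis and plane topology, the proof uses only the inverse function theorem and the flow of a smooth vector field. No result of the papers above is assumed.

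## 3. Proof of the theorem

### Step 1. Moving the endpoints

The surface $\Sigma$ deformation retracts onto the preimage of $\Gamma[e_1,e_{2q}]$, which is a chain of $2q-1$ circles. So its homology is generated by lifts of loops $C_1,\dots,C_{2q-1}$, where $C_j$ closely surrounds $\Gamma[e_j^*,e_{j+1}^*]$. The same fixed loops serve for all $R$ near $R^*$. The periods
$$I_j=\oint_{C_j}y\,dz=\pm2\int_{e_j}^{e_{j+1}}y\,dz$$
are therefore holomorphic in the coefficients of $(h,R)$, and (b) says that every $\operatorname{Re}I_j$ vanishes.

Let $h,R$ range over monic polynomials of degrees $k-1-q$ and $2q$ near $h^*,R^*$. Define $\tau\in\mathbb C^{k-1}$ and $m\in\mathbb C$ by the expansion
$$y=V_\tau'(z)-2m/z+O(z^{-2}).$$
Take the loops around the cuts clockwise and on the first sheet. Cauchy's theorem gives
$$I_1+I_3+\dots+I_{2q-1}=4\pi i\,m.\tag{1}$$
Hence (a) and (b) together are equivalent to
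$$F(h,R):=(\tau,\ m,\ \operatorname{Re}I_1,\dots,\operatorname{Re}I_{2q-2})=(t,1,0,\dots,0).$$
The map $F$ is real-analytic, and its source and target both have real dimension $2(k-1+q)$.

Let $(\dot h,\dot R)$ lie in the kernel of $dF$ at $(h,R)=(h^*,R^*)$. The corresponding variation of $y$ is
$$\dot y=\frac{2R\dot h+h\dot R}{2\sqrt R}.$$
Since $\dot\tau=0$ and $\dot m=0$, we have $\dot y=O(z^{-2})$. All periods of $\dot y\,dz$ are imaginary; for $C_{2q-1}$ this follows from (1).

So $\operatorname{Re}\int_{e_1}\dot y\,dz$ is harmonic on the compact surface obtained by adding the two points at infinity to $\Sigma$. By the maximum principle it is constant. Thus $2R\dot h+h\dot R=0$. Since $h(e_j)\ne0$, the polynomial $\dot R$ vanishes at all $2q$ points $e_j$. Its degree is less than $2q$, so $\dot R=0$, and then $\dot h=0$.

The real-analytic inverse function theorem now gives part 1. The zeros of $R_t$ are real-analytic in $t$ because they are simple.

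### Step 2. Moving the plane

Write $t=t^*+s\theta$ with $|\theta|=1$ and $0\le s\le\varepsilon$. We index objects by $s$, and a dot now means $\partial/\partial s$ at fixed $z$. Since $(h_t,R_t)$ is smooth in $t$, all bounds below and the choice of the small number $\varepsilon$ are uniform in $\theta$.

Away from the endpoints, the pair $(u,y)$ is locally a smooth function of $(s,z)$, determined up to a common sign. For fixed $s$ we have $du=\operatorname{Re}(y\,dz)$. So $u$ is constant along the solutions of $dz/ds=X(s,z)$ provided that
$$\dot u+\operatorname{Re}(yX)=0.\tag{2}$$
This equation does not depend on the choice of sign. We solve it locally along $J$.

*Near an endpoint.* Choose disjoint discs $D_1,\dots,D_{2q}$ centred at the $e_j^*$, so small that $\overline{D_j}$ contains no other zero of $h^*R^*$. In $D_j$ write $e=e_j(s)$ and $y=(z-e)^{1/2}B(s,z)$. Here $B$ is smooth, holomorphic in $z$, and nowhere zero. Since $u$ vanishes at $e$, we have $u=\operatorname{Re}\xi$, where
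$$\xi=\int_e^zy\,dz=(z-e)^{3/2}G,\qquad G(s,z)=\int_0^1\sqrt x\,B\big(s,e+x(z-e)\big)\,dx.$$
Therefore (2) is solved by
$$X_j=-\frac{\dot\xi}{y}=\frac{\tfrac32\dot e\,G-(z-e)\dot G}{B}.$$
The square roots have cancelled, so $X_j$ is smooth on all of $D_j$. At $z=e$ we have $G=\frac23B$, and hence $X_j(s,e)=\dot e$.

*Away from the endpoints.* By (c), the compact set $J\setminus\bigcup_{j\ge1}D_j$ has a bounded open neighbourhood $D_0$ whose closure contains no zero of $h^*R^*$. There $y\neq0$ for small $s$, and (2) has the smooth single-valued solution
$$X_0=-\dot u/y.$$

*Gluing.* Choose real functions $\chi_j\in C_c^\infty(D_j)$, $0\le j\le 2q$, whose sum is $1$ on an open set $W\supset J$. Put
$$X=\sum_j\chi_jX_j.$$
Equation (2) is affine in $X$, so $X$ solves it on $W$ away from the endpoints. For small $s$, the point $e_j(s)$ lies in $W\cap D_j$ and in no other $D_l$. Hence $X(s,e_j(s))=\dot e_j(s)$.

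Let $\Phi_s$ be the flow of $X$, with $\Phi_0=\mathrm{id}$. The field is smooth and compactly supported. So $\Phi_s$ is a diffeomorphism, equals the identity outside a fixed disc, and moves points by $O(s)$. By uniqueness for ordinary differential equations, $\Phi_s(e_j^*)=e_j(s)$, and no other flow line meets an endpoint.

Take $J_s=\Phi_s(J)$ as the cuts. A flow line starting off $J$ never meets the moving cuts, so its lift stays on the first sheet. Fix a bounded open set $N$ with $J\subset N$ and $\overline N\subset W$. For small $\varepsilon$, flow lines starting in $N$ stay in $W$, and (2) gives
$$u_s(\Phi_s(z))=u^*(z)\qquad(z\in N).\tag{3}$$
At the endpoints both sides are zero. This proves part 2.

### Step 3. Checking (c)

The curve $\Phi_s(\Gamma)$ is a contour, and it passes through the points $e_j(s)$ in the correct order. By continuity, $h_s$ has no zero on $J_s$. By (3), $u_s=0$ on $J_s$. It remains to show that $u_s(\Phi_s(z))>0$ for $z\in\Gamma\setminus J$.

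- For $z\in N$, this follows from (3).
- For large $|z|$ we have $\Phi_s(z)=z$ and $u_s(z)=\operatorname{Re}z^k/k+O(|z|^{k-1})$, uniformly in $s$. Far out on $\Gamma$ we have $\operatorname{Re}z^k\ge c|z|^k$ with $c>0$. So the inequality holds for $|z|>M$, with $M$ independent of $s$.
- The remaining points form a compact subset of $\Gamma\setminus J$. There $u^*$ has a positive minimum, and $u_s\circ\Phi_s\to u^*$ uniformly as $s\to0$.

This proves part 3, and hence **$\mathcal O_q$ is open.**

For part 4, let $t\to t^*$. Then $u_t\to u^*$ locally uniformly on $\mathbb C\setminus J$. So a compact subset of $\mathbb C$ that misses $\{u^*=0\}$ eventually misses $\{u_t=0\}$.

Conversely, each $z\in J$ is the limit of the zeros $\Phi_t(z)$ of $u_t$. In any small disc around a zero of $u^*$ off $J$, the nonconstant harmonic function $u^*$ takes both signs. Eventually $u_t$ does too, and so vanishes in that disc.

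These facts give Hausdorff convergence on the sphere. By part 3, the same argument applies at every $t$ near $t^*$. $\qquad\blacksquare$

## Appendix. The max-min formulation

The theorems of [1] are now proved. The abstract of [1] phrases openness in terms of max-min measures, and this appendix supplies the translation, which is implicit there.

Write $V=V_t$, and for a measure $\sigma$ put
$$U^\sigma(z)=\int\log\frac1{|z-\zeta|}\,d\sigma(\zeta),\qquad E(\sigma)=\int(U^\sigma+\operatorname{Re}V)\,d\sigma.$$
We use two textbook facts.

- On each contour, $E$ has a unique minimizing probability measure $\sigma$, the *equilibrium measure*. It has compact support and continuous potential. It is characterized by the condition that $\operatorname{Re}V+2U^\sigma$ equals a constant on its support and is at least that constant on the contour [10, Ch. I].
- If $\sigma,\tilde\sigma$ are compactly supported probability measures of finite energy, then the logarithmic energy of $\sigma-\tilde\sigma$ equals $\frac1{2\pi}\int_{\mathbb C}|\nabla U^{\sigma-\tilde\sigma}|^2\,dA$ [8, Ch. I].

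A *max-min measure* is the equilibrium measure of a contour whose minimal energy is largest.

Given data satisfying (a)–(c), put $d\nu=y_+\,dz/(2\pi i)$ on $J$, where $y_+$ is the boundary value from the left. By (c), $\nu$ is real and has constant sign on each cut. The masses of the cuts are $I_j/(4\pi i)$ for odd $j$. They are continuous in $t$, so positivity of $\nu$ persists under the deformation in the theorem.

By (a) and Cauchy's formula,
$$\nu(J)=1,\qquad y=V'-2\int\frac{d\nu(\zeta)}{z-\zeta},\qquad u=\operatorname{Re}V+2U^\nu+\text{const}.$$
So if $\nu$ is positive, it is the equilibrium measure of $\Gamma$.

A max-min measure is regular with $q$ cuts precisely when it has this form [1, §§2.4 and 3]. Openness in the max-min sense therefore follows from the theorem and the next proposition.

**Proposition.** *If* (a)–(c) *hold and $\nu$ is positive, then $\nu$ is the unique max-min measure.*

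This is known indirectly, through the Gonchar–Rakhmanov theorem on zeros of orthogonal polynomials [5]; see [7, §2]. We give a direct proof by the length–area method of Grötzsch and Jenkins, which Bertola and Tovbis [4] applied to a related Green energy problem.

*Proof.* Let $\tilde\nu$ be the equilibrium measure of any contour $\tilde\Gamma$. Normalize $\tilde u=\operatorname{Re}V+2U^{\tilde\nu}+\text{const}$ to vanish on $\operatorname{supp}\tilde\nu$, so that $\tilde u\ge0$ on $\tilde\Gamma$. The function $f=\tilde u-u$ is continuous and has a finite limit at $\infty$. Expanding the quadratic functional $E$ at $\tilde\nu$ gives
$$E(\nu)-E(\tilde\nu)=\int f\,d\nu+\frac1{8\pi}\int_{\mathbb C}|\nabla f|^2\,dA.\tag{4}$$

Since $\nu$ is positive, $u$ decreases on both sides of each cut. For $\zeta$ interior to a cut, let $L_\zeta$ be the union of the two steepest-descent curves of $u$ leaving $\zeta$. Discard the finitely many $L_\zeta$ that run into a zero of $h$. The others are pairwise disjoint. Each half solves $dz/dx=-1/y$ for all $x=-u>0$, and so tends to $\infty$. The two halves stay on opposite sides of $\Gamma$, because $u\ge0$ on $\Gamma$.

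Take closed subsectors of $S^\pm$ containing the ends of both contours. Outside a large disc, $u>0$ on these subsectors. Their complement there has two components, which lie on opposite sides of $\Gamma$ and also on opposite sides of $\tilde\Gamma$. The ends of $L_\zeta$ lie in different components, so $L_\zeta$ meets $\tilde\Gamma$.

Parametrize $L_\zeta$ by $x\in\mathbb R$, with $u=-|x|$. On each side of a cut, $x$ and $2\pi$ times the $\nu$-mass along the cut are conformal coordinates on the union of these curves. The Dirichlet integral is conformally invariant, and $f$ is locally absolutely continuous on almost every $L_\zeta$. Hence (4) yields
$$E(\nu)-E(\tilde\nu)\ge\int\Big[f(\zeta)+\frac14\int_{\mathbb R}f_x^2\,dx\Big]\,d\nu(\zeta).$$

Let $L_\zeta$ meet $\tilde\Gamma$ at the point $z_c$ with parameter $c$. Reversing $x$ if necessary, assume $c\ge0$. Since $f(z_c)=\tilde u(z_c)+c$, the bracket equals
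$$\tilde u(z_c)+\frac14\int_{\mathbb R}\big(f_x-2\cdot\mathbf 1_{[0,c]}\big)^2dx\ \ge\ 0.$$
Thus $E(\tilde\nu)\le E(\nu)$, and $\nu$ is a max-min measure.

If equality holds, then $f_x=2\cdot\mathbf 1_{[0,c]}$ for $\nu$-almost every $\zeta$. Since $f$ has the same limit at both ends of $L_\zeta$, this forces $c=0$, that is, $\zeta\in\tilde\Gamma$. So $\nu$ is a probability measure on $\tilde\Gamma$ with minimal energy, and $\nu=\tilde\nu$. $\qquad\blacksquare$
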